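\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bfC}{{\mathbf C}}
\newcommand{\bfP}{{\mathbf P}}
\newcommand{\bfR}{{\mathbf R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\grad}{\mathrm{grad}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\overline\partial}

\title{Constant Cahen--Gutt moment map and non-reductive automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Futaki and Ono proved that the reduced Lie algebra of holomorphic vector fields of a compact K\"ahler manifold is reductive if the Cahen--Gutt moment map is constant and the Ricci curvature is non-negative. We show that the curvature condition cannot be removed in any complex dimension $m\ge 3$. The counterexamples are explicit metrics on projective bundles over ball quotients. We also show that the condition can be relaxed to a negative lower bound on the Ricci curvature, and that it is not needed for minimal surfaces.
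\end{abstract}

\maketitle

\section{Introduction.}

Let $(M,\omega)$ be a compact connected symplectic manifold of dimension $2m$. To a symplectic connection $\nabla$, Fedosov \cite{Fedosov} associates a star product $\ast_\nabla$, which is an associative deformation of the Poisson algebra of $M$ defined on $C^\infty(M)[[\nu]]$. It is said to be closed \cite{CFS} when
\begin{equation}\label{closed}
\int_M (F\ast_\nabla H - H\ast_\nabla F)\,\omega^m = 0
\end{equation}
for all $F$ and $H$, and closed up to order three when \eqref{closed} holds modulo $\nu^4$. By La Fuente-Gravy \cite{LFG1} (see also \cite{FLFG1}), closedness up to order three is equivalent to the constancy of the function $\mu(\nabla)$, where $\mu$ is the moment map of Cahen and Gutt \cite{CG} on the space of symplectic connections.

From now on $M$ is a compact connected K\"ahler manifold and $\nabla$ is the Levi-Civita connection. We write $\mathfrak g$ for the reduced Lie algebra of holomorphic vector fields, that is, those of the form $\grad' f$ with $f$ a complex valued function. These are exactly the holomorphic vector fields which have a zero \cite{Gauduchon}. The equation $\mu(\nabla)=\mathrm{const}$ has been studied in parallel with that of constant scalar curvature K\"ahler (cscK) metrics. La Fuente-Gravy \cite{LFG2} found an obstruction in the form of a character of $\mathfrak g$, and higher order invariants were obtained in \cite{FLFG2}. Futaki and Ono \cite[Theorem 1.1]{FO} proved the counterpart of the theorem of Matsushima \cite{Matsushima} and Lichnerowicz \cite{Lic}: \textit{if $\mu(\nabla)$ is constant and the Ricci curvature is non-negative, then $\mathfrak g$ is reductive}. Diez and Ratiu \cite{DR} recovered their structure theorem from a general theory of moment maps in infinite dimensions.

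The theorem of Matsushima and Lichnerowicz needs no sign condition on the curvature, and one would like to know whether the same is true here. To our knowledge this has remained open. Our main result is that the answer is negative.

\begin{thm}\label{main}
For every $m\ge3$ there is a projective manifold $M$ of complex dimension $m$ with a K\"ahler metric such that $\mu(\nabla)$ is constant and $\mathfrak g$ is not reductive. More precisely,
$$\mathfrak g\cong \mathfrak{gl}(m-2,\bfC)\ltimes V,$$
where the abelian ideal $V$ is a non-zero direct sum of copies of the standard representation. In each dimension such manifolds occur with arbitrarily large Euler number.
\end{thm}

Thus these manifolds carry a Fedosov star product $\ast_\nabla$ which is closed up to order three, although none of their K\"ahler classes contains a cscK metric.

Some curvature condition is therefore necessary, but non-negativity is more than one needs. Let $\lambda(g)>0$ be the smallest positive eigenvalue of $\overline\partial^{\,\ast}\overline\partial=-g^{i\bar j}\nabla_i\nabla_{\bar j}$ acting on sections of $S^2\Omega^1_M$, the symmetric square of the holomorphic cotangent bundle.

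\begin{thm}\label{gap}
Let $(M,g)$ be a compact K\"ahler manifold of complex dimension $m$ with $\mu(\nabla)$ constant. Then $\mathfrak g$ is reductive in each of the following cases.
\begin{itemize}
\item[(a)] $\Ric>-\lambda(g)\,g$.
\item[(b)] The sectional curvature lies in $[-1,1]$, the diameter is at most $D$, the volume is at least $v>0$, and $\Ric\ge-\varepsilon g$, where $\varepsilon>0$ is a constant depending only on $m$, $D$ and $v$.
\item[(c)] $m=2$, and $M$ is minimal or is a $\bfP^1$-bundle over a curve.
\end{itemize}
In particular, in these cases $\mathfrak g$ is reductive if $\ast_\nabla$ is closed.
\end{thm}

Case (a) contains the theorem of Futaki and Ono, and (c) shows that dimension three is the lowest possible for a minimal model or a projective bundle. Two questions are not settled here. One is the case of the remaining non-minimal surfaces. The other is whether closedness of $\ast_\nabla$ to all orders, a much stronger condition than constancy of $\mu(\nabla)$, implies reductiveness with no curvature condition. We do not claim that our examples are closed to all orders.

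For Theorem \ref{main} we use the simplest metrics of Calabi's ansatz \cite{Calabi}, \cite{HS}, those with Fubini--Study fibers, on $\bfP(\cO\oplus (L^{-1})^{\oplus r})$ over a surface $N$ of constant holomorphic sectional curvature. It turns out that $\mu(\nabla)$ depends on the curvature of $N$ only through its square, and that it is constant in one K\"ahler class provided $c_1(K_N)$ is a large enough multiple of $c_1(L)$. On the other hand, non-zero sections of $L$ make $\mathfrak g$ non-reductive. The two requirements are incompatible on $\bfP^2$, but we show that they can be met on a ball quotient of Hirzebruch \cite{Hirzebruch} and its coverings. For this we use its maps to the Fermat quintic, for which see Bauer and Catanese \cite{BC2}. A related idea, obtaining roots of the canonical bundle on coverings of ball quotients from the first cohomology, is due to Stover and Toledo \cite{ST}. The proof of Theorem \ref{gap}(a) is that of \cite{FO} with one additional orthogonality relation.

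In section 2 we fix conventions and collect the results we quote. In section 3 we compute $\mu(\nabla)$ on projective bundles. Section 4 contains the construction of $N$ and $L$ and the proof of Theorem \ref{main}. Theorem \ref{gap} is proved in section 5.

\section{Cahen--Gutt moment map of a K\"ahler metric.}

For a symplectic connection $\nabla$ with curvature $R^\nabla$, put $\mathrm R(X,Y,Z,W)=\omega(R^\nabla(X,Y)Z,W)$. The Cahen--Gutt moment map is
\begin{equation}\label{def}
\mu(\nabla)=\nabla_p\nabla_q\Ric^{pq}-\frac12\Ric_{pq}\Ric^{pq}+\frac14\mathrm R_{pqrs}\mathrm R^{pqrs},
\end{equation}
where the indices are real and are raised by $\omega$, see \cite{CG}, \cite[section 2]{FO}.

Let $\omega=\sqrt{-1}\,g_{i\bar j}dz^i\wedge d\bar z^j$ be a K\"ahler form with local potential $\Phi$. Denoting partial derivatives of $\Phi$ by subscripts, we have
\begin{equation}\label{R}
R_{i\bar jk\bar\ell}=-\Phi_{ik\bar j\bar\ell}+g^{p\bar q}\,\Phi_{ik\bar q}\,\Phi_{\bar j\bar\ell p}.
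\end{equation}
We set $R_{i\bar j}=g^{k\bar\ell}R_{i\bar jk\bar\ell}$, $S=g^{i\bar j}R_{i\bar j}$ and $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$. In a unitary frame we write $|R|^2=\sum|R_{i\bar jk\bar\ell}|^2$ and $|\Ric|^2=\sum|R_{i\bar j}|^2$.

\begin{lem}\label{kahler}
For the Levi-Civita connection of a K\"ahler metric,
\begin{equation}\label{mu}
\mu(\nabla)=2\Delta S+|R|^2-|\Ric|^2 .
\end{equation}
\end{lem}
\begin{proof}
The tensors $\Ric$ and $\mathrm R$ are unchanged when $J$ is applied to all their arguments. Hence in \eqref{def} we may raise the indices by the Riemannian metric instead of $\omega$. The Riemannian scalar curvature and Laplacian are $2S$ and $2\Delta$, so the first term of \eqref{def} is $2\Delta S$ by the contracted Bianchi identity. The Riemannian squared norms of $\Ric$ and $\mathrm R$ are $2|\Ric|^2$ and $4|R|^2$.
\end{proof}

Theorem \ref{main} uses nothing about $\mu$ beyond \eqref{mu}. For the other statements we quote two results, both valid without curvature conditions.

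\begin{thm}[La Fuente-Gravy {\cite[Theorem 1]{LFG2}}]\label{Fut}
Let $f$ be a real function with $\int_Mf\,\omega^m=0$ and $\grad' f\in\mathfrak g$. Then $\int_M f\mu(\nabla)\,\omega^m$ depends only on the vector field $\grad' f$ and the class $[\omega]$. In particular it vanishes if $[\omega]$ contains a metric with constant $\mu(\nabla)$.
\end{thm}

Let $\nabla'$ and $\nabla''$ be the $(1,0)$ and $(0,1)$ parts of $\nabla$. Futaki and Ono define a self-adjoint operator $\mathcal L$ on complex valued functions by
\begin{equation}\label{L}
(f,\mathcal Lf)_{L^2}=3\|\nabla'\nabla''\nabla''f\|^2_{L^2}-\|\nabla''\nabla''\nabla''f\|^2_{L^2}.
\end{equation}
Its kernel contains the space $\mathfrak e=\{f\mid \nabla''\nabla''f=0\}$ of potential functions of $\mathfrak g$. Put $\overline{\mathcal L}f=\overline{\mathcal L\bar f}$.

\begin{lem}[Futaki--Ono {\cite[Lemma 4.4]{FO}}]\label{real}
We have $(\overline{\mathcal L}-\mathcal L)f=\sqrt{-1}\{f,\mu(\nabla)\}$. In particular, if $\mu(\nabla)$ is constant then $\ker\mathcal L$ is closed under complex conjugation.
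\end{lem}

\section{The moment map on projective bundles.}

Write $I_{i\bar jk\bar\ell}=g_{i\bar j}g_{k\bar\ell}+g_{i\bar\ell}g_{k\bar j}$ for the standard curvature tensor built from a K\"ahler metric. Let $(N,\omega_N)$ be a compact K\"ahler manifold of dimension $n$ with curvature tensor $\kappa I$, where $\kappa\in\bfR$. Its Ricci form is $(n+1)\kappa\,\omega_N$. Let $L$ be a holomorphic line bundle with $2\pi c_1(L)=[\omega_N]$. Choose a Hermitian metric on $L$, given locally by $e^{-\phi}$, with $\ddbar\phi=\omega_N$.

For $r\ge1$ let
$$E=\cO\oplus(L^{-1})^{\oplus r},\qquad p:M=\bfP(E)\to N$$
be the bundle of lines in $E$. Then $m=\dim M=n+r$. For $a>0$, using affine fiber coordinates $[1:w]$ with $w\in\bfC^r$, put
\begin{equation}\label{omega}
\omega_a=a\,p^\ast\omega_N+\ddbar\log\left(1+e^{\phi}|w|^2\right).
\end{equation}
The second term is the curvature form of $\cO_{\bfP(E)}(1)$. It is smooth and semi-positive on all of $M$, and positive along the fibers. Hence $\omega_a$ is a K\"ahler form. We set
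$$b=a+1,\qquad t=r-1,\qquad e=\kappa-a-b,\qquad x=a+\frac{e^\phi|w|^2}{1+e^\phi|w|^2}.$$
The function $x$ extends smoothly to $M$ and takes values in $[a,b]$. Put $\Theta(x)=(x-a)(b-x)$.

On the dense open set $\{a<x<b\}$ the holomorphic tangent space splits orthogonally into three parts. These are the direction of the Euler vector field $w\cdot\partial/\partial w$ (index $0$), its $t$-dimensional complement in the fiber (Greek indices), and the $n$-dimensional horizontal space (indices $i,j,k,\ell$).

\begin{lem}\label{curv}
The curvature tensor of $\omega_a$ is $R=I+T$. In an adapted unitary frame the only non-zero components of $T$, up to the K\"ahler symmetries, are
$$T_{0\bar0i\bar j}=q\,\delta_{ij},\qquad T_{\alpha\bar\beta i\bar j}=v\,\delta_{\alpha\beta}\delta_{ij},\qquad T_{i\bar jk\bar\ell}=u\,(\delta_{ij}\delta_{k\ell}+\delta_{i\ell}\delta_{kj}),$$
where
$$q=-\frac{ab}{x^2},\qquad v=-\frac bx,\qquad u=\frac ex-q .$$
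Moreover $\grad'x$ is the Euler vector field, and for a function $f(x)$
\begin{equation}\label{lap}
\Delta f=x^{-n}(x^n\Theta f')'+t(b-x)f'.
\end{equation}
\end{lem}
\begin{proof}
Fix a point with $a<x<b$. Choose coordinates $z$ on $N$ centered at its image, and a trivialization of $L$, so that $\phi=|z|^2-\frac{\kappa}{2}|z|^4+O(|z|^5)$. After a unitary change of $w$ we may write $w=e^{z^0}(1,\zeta)$, where $\zeta\in\bfC^t$ vanishes at the point. A potential of $\omega_a$ is
$$\Phi=a\phi+F(s),\qquad F(s)=\log(1+e^s),\qquad s=z^0+\bar z^0+\phi(z)+\log(1+|\zeta|^2).$$
Note that $dF/ds=x-a$ and $dx/ds=\Theta$. Below, a prime denotes $d/dx$ and $\delta\delta$ stands for $\delta_{ij}\delta_{k\ell}+\delta_{i\ell}\delta_{kj}$ or its Greek analogue. At the point, the non-zero derivatives of $\Phi$ of types $(1,1)$, $(2,1)$ and $(2,2)$ are, up to symmetry,
$$
\begin{array}{lll}
\Phi_{0\bar0}=\Theta, & \Phi_{i\bar j}=x\delta_{ij}, & \Phi_{\alpha\bar\beta}=(x-a)\delta_{\alpha\beta},\\[3pt]
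\Phi_{00\bar0}=\Theta\Theta', & \Phi_{0i\bar j}=\Theta\delta_{ij}, & \Phi_{0\alpha\bar\beta}=\Theta\delta_{\alpha\beta},\\[3pt]
\Phi_{00\bar0\bar0}=\Theta(\Theta\Theta')', & \Phi_{0i\bar0\bar j}=\Theta\Theta'\delta_{ij}, & \Phi_{0\alpha\bar0\bar\beta}=\Theta\Theta'\delta_{\alpha\beta},\\[3pt]
\Phi_{\alpha i\bar\beta\bar j}=\Theta\delta_{\alpha\beta}\delta_{ij}, & \Phi_{ik\bar j\bar\ell}=(\Theta-\kappa x)\,\delta\delta, & \Phi_{\alpha\gamma\bar\beta\bar\eta}=(\Theta-x+a)\,\delta\delta .
\end{array}
$$
Insert these in \eqref{R} and normalize the frame. The components tangent to the fiber are
\begin{gather*}
R_{0\bar00\bar0}=-\Theta''=2,\qquad
R_{0\bar0\alpha\bar\beta}=-\Big(\frac{\Theta}{x-a}\Big)'\delta_{\alpha\beta}=\delta_{\alpha\beta},\\
R_{\alpha\bar\beta\gamma\bar\eta}=\frac{x-a-\Theta}{(x-a)^2}\,\delta\delta=\delta\delta,
\end{gather*}
and these agree with the components of $I$. The remaining non-zero components are
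\begin{align*}
R_{0\bar0i\bar j}&=-(\Theta/x)'\,\delta_{ij}=(1+q)\,\delta_{ij},\\
R_{\alpha\bar\beta i\bar j}&=-\frac{\Theta}{x(x-a)}\,\delta_{\alpha\beta}\delta_{ij}=(1+v)\,\delta_{\alpha\beta}\delta_{ij},\\
R_{i\bar jk\bar\ell}&=\frac{\kappa x-\Theta}{x^2}\,\delta\delta=(1+u)\,\delta\delta .
\end{align*}
Finally, at the point we have $\overline\partial x=\Theta\,d\bar z^0$, so $\grad'x=\partial/\partial z^0$. Also $f_{0\bar0}=\Theta(\Theta f')'$, $f_{i\bar j}=\Theta f'\delta_{ij}$ and $f_{\alpha\bar\beta}=\Theta f'\delta_{\alpha\beta}$, and taking the trace gives \eqref{lap}.
\end{proof}

The next formula is the heart of the construction.

\begin{prop}\label{key}
Let $\nabla$ be the Levi-Civita connection of $\omega_a$.
\begin{itemize}
\item[(a)] If $n=2$, then
$$\mu(\nabla)=-m(m^2-1)+\frac{6\left((a+rb)^2-\kappa^2\right)}{x^2}.$$
\item[(b)] If $n=r=1$, then $\mu(\nabla)=-6+6a^2b^2/x^4$.
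\end{itemize}
\end{prop}
\begin{proof}
By continuity it is enough to work on $\{a<x<b\}$. Let $\Ric_T$ and $S_T$ be the Ricci and scalar contractions of $T$. We have $|I|^2=2m(m+1)$ and $\langle I,T\rangle=2S_T$, and the Ricci contraction of $I$ is $(m+1)g$. So \eqref{mu} becomes
\begin{equation}\label{split}
\mu(\nabla)=-m(m^2-1)+2\big(\Delta-(m-1)\big)S_T+|T|^2-|\Ric_T|^2 .
\end{equation}
By Lemma \ref{curv},
$$|T|^2=4nq^2+4ntv^2+2n(n+1)u^2,$$
and the eigenvalues of $\Ric_T$ are
\begin{equation}\label{eigen}
nq,\qquad nv,\qquad q+tv+(n+1)u,
\end{equation}
with multiplicities $1$, $t$ and $n$ respectively.

(a) Here $m-1=t+2$. Put $c=a+rb=a+b+tb$. Substituting $u=e/x-q$, we find
$$S_T=4q+4tv+6u=\frac{6e-4tb}{x}+\frac{2ab}{x^2}$$
and
\begin{align}
|T|^2-|\Ric_T|^2&=4q^2+4tv^2+12u^2-2(q+tv+3u)^2\nonumber\\
&=\frac{-6e^2+12teb+(4t-2t^2)b^2}{x^2}+\frac{8tab^2}{x^3}+\frac{8a^2b^2}{x^4}.\label{quad}
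\end{align}
From \eqref{lap},
$$\big(\Delta-(t+2)\big)\frac1x=-\frac{c}{x^2},\qquad
\big(\Delta-(t+2)\big)\frac1{x^2}=\frac t{x^2}-\frac{2tb}{x^3}-\frac{2ab}{x^4}.$$
Therefore
\begin{equation}\label{lin}
2\big(\Delta-(m-1)\big)S_T=\frac{-12ec+8tbc+4tab}{x^2}-\frac{8tab^2}{x^3}-\frac{8a^2b^2}{x^4}.
\end{equation}
In the sum of \eqref{quad} and \eqref{lin} the terms in $x^{-3}$ and $x^{-4}$ cancel. Since $a+b=c-tb$ and $e+c-tb=\kappa$, the coefficient of $x^{-2}$ is
\begin{align*}
&-6\big(e^2+2e(c-tb)\big)+4tb(a+b)-2t^2b^2+8tbc\\
&\qquad=-6\kappa^2+6(c-tb)^2+12tbc-6t^2b^2=6(c^2-\kappa^2).
\end{align*}
With \eqref{split} this proves (a).

(b) Here $m=2$, $t=0$ and $S_T=2q+2u=2e/x$. By \eqref{lap}, $(\Delta-1)x^{-1}=-ab/x^3$, so $2(\Delta-1)S_T=-4eab/x^3$. Further,
$$|T|^2-|\Ric_T|^2=2q^2-4qu=\frac{4eab}{x^3}+\frac{6a^2b^2}{x^4},$$
and (b) follows from \eqref{split}.
\end{proof}

\begin{cor}\label{criterion}
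\begin{itemize}
\item[(a)] Let $n=2$. The class $[\omega_a]$ contains a K\"ahler metric with constant $\mu(\nabla)$ if and only if $|\kappa|=(r+1)a+r$, and then $\omega_a$ is such a metric.
\item[(b)] Let $n=r=1$. Then $M$ has no K\"ahler metric with constant $\mu(\nabla)$.
\end{itemize}
\end{cor}
\begin{proof}
Note that $a+rb=(r+1)a+r$. If $n=2$ and this number equals $|\kappa|$, then $\mu(\nabla)$ is constant by Proposition \ref{key}. In the other cases under consideration $\mu(\nabla)$ is a strictly monotone function $h(x)$. Denoting the mean value of $x$ by $x_0$, we then have
$$\int_M(x-x_0)\,\mu(\nabla)\,\omega_a^m=\int_M(x-x_0)\big(h(x)-h(x_0)\big)\,\omega_a^m\neq0 .$$
By Theorem \ref{Fut} there is no solution in $[\omega_a]$, and by scaling there is none in any positive multiple of $[\omega_a]$.

In case (b), a class in $H^2(M,\bfR)$ is determined by its integrals over a fiber and over the section $\{w=0\}$. For $\omega_a$ these are $2\pi$ and $2\pi a\deg L$. So every K\"ahler class is a positive multiple of some $[\omega_a]$.
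\end{proof}

\section{Ball quotients and the proof of Theorem \ref{main}.}

To apply Corollary \ref{criterion}(a) we need $|\kappa|>r$. For $N=\bfP^2$ and $L=\cO(k)$ we have $\kappa=1/k\le 1$, so this is impossible. We therefore take $\kappa<0$ and look for a line bundle which has a section, but whose first Chern class is a small multiple of $c_1(K_N)$.

We recall Hirzebruch's surface. Let $Y$ be the blow-up of $\bfP^2$ at four points in general position, with exceptional curves $E_1,\dots,E_4$, and let $H$ be the pull-back of the class of a line. Let $\ell_1,\dots,\ell_6$ be linear forms defining the six lines which join pairs of the points. The strict transforms of these lines and the $E_i$ form a normal crossing divisor $D$ of class $6H-2\sum E_i=-2K_Y$.

\begin{thm}[Hirzebruch \cite{Hirzebruch}; see also {\cite[section 5]{BC1}}]\label{Hir}
Let $\pi:N_1\to Y$ be the normalization of $Y$ in the field
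$$\bfC(\bfP^2)\left(\sqrt[5]{\ell_2/\ell_1},\dots,\sqrt[5]{\ell_6/\ell_1}\right).$$
Then $N_1$ is smooth, and $\pi$ is a finite Galois covering of degree $5^5$ branched exactly along $D$, with ramification index $5$ over each component. The canonical bundle of $N_1$ is ample, and $c_1^2(N_1)=3c_2(N_1)=9\cdot5^4$.
\end{thm}

By the theorem of Aubin and Yau, $N_1$ has a K\"ahler--Einstein metric. Since $c_1^2=3c_2$, this metric has constant negative holomorphic sectional curvature \cite{Yau}. The same is then true of any finite unramified covering of $N_1$.

\begin{lem}\label{small}
For every integer $d\ge1$ there are a connected finite unramified covering $N\to N_1$ and a line bundle $L$ on $N$ such that
$$H^0(N,L)\ne0,\qquad c_1(K_N)=\frac{15d}2\,c_1(L)\quad\text{in }H^2(N,\bfR).$$
For $d=1$ one may take $N=N_1$.
\end{lem}
\begin{proof}
All classes are taken in real cohomology. The four pencils of lines through one of the blown-up points, and the pencil of conics through all four, define morphisms $f_1,\dots,f_5:Y\to\bfP^1$. Their fiber classes are $F_i=H-E_i$ for $i\le4$ and $F_5=2H-\sum E_i$, so $\sum F_i=D$. The ramification formula gives
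\begin{equation}\label{K}
c_1(K_{N_1})=\pi^\ast\Big(K_Y+\frac45D\Big)=\frac3{10}\,\pi^\ast D=\frac3{10}\sum_{i=1}^5\pi^\ast F_i .
\end{equation}

Each $f_i$ has three singular fibers, and each of them consists of two components of $D$. Choose the coordinate on $\bfP^1$ so that they lie over $0$, $1$ and $\infty$. As rational functions on $\bfP^2$, both $f_i$ and $1-f_i$ then have zeros and poles only along the six lines. So they are constant multiples of monomials in the $\ell_j/\ell_1$, and they have fifth roots in the function field of $N_1$. These roots define a rational map $\psi_i$ from $N_1$ to the Fermat curve $C$ with affine equation $\xi^5+\eta^5=1$. It is a morphism, because $N_1$ is smooth and $C$ has genus $6>0$.

The map $\tau:C\to\bfP^1$ given by $\xi^5$ has degree $25$, and $\tau\circ\psi_i=f_i\circ\pi$. Hence $\pi^\ast F_i=25\,\psi_i^\ast[\mathrm{pt}]$, and \eqref{K} becomes
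\begin{equation}\label{K2}
c_1(K_{N_1})=\frac{15}2\sum_{i=1}^5\psi_i^\ast[\mathrm{pt}].
\end{equation}

Since $\pi_1(C)$ surjects onto $\mathbf Z/d$, there is a connected unramified covering $C'\to C$ of degree $d$. Let $N$ be a connected component of the fiber product of $(\psi_1,\dots,\psi_5):N_1\to C^5$ and $(C')^5\to C^5$. It is a finite unramified covering of $N_1$, and the $\psi_i$ lift to non-constant maps $\psi_i':N\to C'$. Fix a point $y\in C'$, and let $L$ be the line bundle of the effective divisor $\sum_i\psi_i'^{\,\ast}(y)$. The class of a point of $C$ pulls back to $d[y]$ on $C'$. So the pull-back of \eqref{K2} to $N$ is the required identity.
\end{proof}

\begin{lem}\label{Lie}
Let $N$ and $L$ be as in Lemma \ref{small}, and let $M=\bfP(\cO\oplus(L^{-1})^{\oplus r})$. Then
$$\mathfrak g\cong\mathfrak{gl}(r,\bfC)\ltimes\big(H^0(N,L)\otimes\bfC^r\big),$$
and $\mathfrak g$ is not reductive.
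\end{lem}
\begin{proof}
A holomorphic vector field on $M$ projects to one on $N$, because the fibers are compact and connected. The projection is zero since $K_N$ is ample. So all holomorphic vector fields on $M$ are vertical, and they form the Lie algebra $H^0(N,\mathrm{End}\,E)/\bfC\,\mathrm{id}$. Each of them has a zero on every fiber, and therefore belongs to $\mathfrak g$.

Since $L$ is ample, $H^0(N,L^{-1})=0$. Thus the endomorphisms of $E$ are block triangular. The diagonal blocks lie in $\bfC$ and $\mathfrak{gl}(r,\bfC)$, and the off-diagonal block lies in $V=H^0(N,L)\otimes\bfC^r$. This gives the isomorphism. The identity matrix of $\mathfrak{gl}(r,\bfC)$ acts on $V\ne0$ by a non-zero scalar, so $V$ is an abelian ideal which is not central. A reductive Lie algebra has no such ideal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $r=m-2$ and choose an integer $d$ with $5d/2>r$. Take $N$ and $L$ from Lemma \ref{small}. Scale the metric of constant holomorphic sectional curvature on $N$ so that $[\omega_N]=2\pi c_1(L)$. Its Ricci form $3\kappa\,\omega_N$ represents $-2\pi c_1(K_N)$, so $\kappa=-5d/2$. Put
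$$a=\frac{5d/2-r}{r+1}>0 .$$
Then $a+rb=|\kappa|$. By Proposition \ref{key}(a), the K\"ahler form $\omega_a$ on the projective manifold $M=\bfP(\cO\oplus(L^{-1})^{\oplus r})$ satisfies
$$\mu(\nabla)\equiv-m(m^2-1).$$
The Lie algebra $\mathfrak g$ is given by Lemma \ref{Lie}. Finally, the Euler number of $M$ is
$$(r+1)\,c_2(N)=\frac{r+1}3\Big(\frac{15d}2\Big)^2c_1(L)^2 ,$$
which tends to infinity with $d$ because $c_1(L)^2\ge1$.
\end{proof}

\begin{ex}
For $m=3$ no covering is needed. On $N_1$ let $L$ be the line bundle of $\sum_{i=1}^5\psi_i^\ast(y)$, where $y\in C$. Then $\kappa=-5/2$, and on $M=\bfP(\cO\oplus L^{-1})$ the K\"ahler form
$$\omega=\frac34\,p^\ast\omega_{N_1}+\ddbar\log\left(1+e^\phi|w|^2\right)$$
has $\mu(\nabla)\equiv-24$. The Lie algebra $\mathfrak g=\bfC\ltimes H^0(N_1,L)$ is solvable and non-abelian. By \eqref{eigen}, the horizontal eigenvalue of the Ricci tensor is
$$4-\frac{15}{x}+\frac{21}{8x^2},\qquad \frac34\le x\le\frac74 .$$
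It is negative everywhere, which is consistent with the theorem of Futaki and Ono.
\end{ex}

\section{Reductiveness under weaker conditions.}

We return to a general compact K\"ahler manifold $(M,g)$.

\begin{lem}\label{kernel}
If $\Ric>-\lambda(g)\,g$, then $\mathcal L$ is non-negative and $\ker\mathcal L=\mathfrak e$.
\end{lem}
\begin{proof}
Let $\theta=\nabla''\nabla''f$. In a unitary frame in which $\Ric$ is diagonal with eigenvalues $\rho_j$, put $\Ric(\theta,\theta)=\sum_{j,k}\rho_j|\theta_{\bar j\bar k}|^2$. Integration by parts and the Ricci identity give, as in the proof of \cite[Lemma 4.9]{FO},
$$\|\nabla'\theta\|_{L^2}^2-\|\nabla''\theta\|_{L^2}^2=2\int_M\Ric(\theta,\theta).$$
So \eqref{L} can be written as
\begin{equation}\label{Q}
(f,\mathcal Lf)_{L^2}=2\|\nabla'\theta\|_{L^2}^2+2\int_M\Ric(\theta,\theta).
\end{equation}

The conjugate $\bar\theta=\nabla'\nabla'\bar f$ is a section of $S^2\Omega_M^1$, and $\|\overline\partial\bar\theta\|_{L^2}=\|\nabla'\theta\|_{L^2}$. If $\sigma$ is a holomorphic section of $S^2\Omega^1_M$, then, computing in unitary frames,
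$$(\bar\theta,\sigma)_{L^2}=\int_M\sum_{j,k}\nabla_j\nabla_k\bar f\ \overline{\sigma_{jk}}=-\int_M\sum_{j,k}\nabla_k\bar f\ \overline{\nabla_{\bar j}\sigma_{jk}}=0 .$$
Thus $\bar\theta$ is orthogonal to the kernel of $\overline\partial^{\,\ast}\overline\partial$, and $\|\nabla'\theta\|_{L^2}^2\ge\lambda(g)\|\theta\|_{L^2}^2$. By the hypothesis, \eqref{Q} is positive unless $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}(a)]
By Lemmas \ref{real} and \ref{kernel}, $\mathfrak e$ is closed under complex conjugation, so it is spanned by real functions. For real $f\in\mathfrak e$ the vector field $J\grad f$ is Killing. Hence $\mathfrak g$ is the complexification of the Lie algebra of Hamiltonian Killing vector fields. The latter is a subalgebra of the Lie algebra of the compact isometry group, so it is reductive.
\end{proof}

\begin{rem}
Futaki and Ono also prove a Calabi type decomposition of $\mathfrak g$ when $\grad'\mu(\nabla)$ is holomorphic \cite[Theorem 4.11]{FO}. Their proof uses the sign of the Ricci curvature only through the two conclusions of Lemma \ref{kernel}, so it also applies when $\Ric>-\lambda(g)g$. By Theorem \ref{main} that theorem is false without a curvature condition.
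\end{rem}

The eigenvalue $\lambda(g)$ need not be continuous, because the dimension of $H^0(S^2\Omega^1)$ can jump when the complex structure varies. The next lemma shows that this does not happen at a metric of non-negative Ricci curvature.

\begin{lem}\label{cont}
Suppose that K\"ahler structures $(J_i,g_i)$ on a compact manifold $M$ converge smoothly to a K\"ahler structure $(J,g)$ with $\Ric\ge0$. Then $\liminf\lambda(g_i)\ge\lambda(g)$.
\end{lem}
\begin{proof}
By the min-max principle, the eigenvalues of $\overline\partial^{\,\ast}\overline\partial$ on $S^2\Omega^1$, counted with multiplicity, converge. It is therefore enough to show that $h^0(S^2\Omega^1_{J_i})\ge h^0(S^2\Omega^1_J)$ for large $i$.

By Bochner's formula, holomorphic sections of $\Omega^1_J$ and $S^2\Omega^1_J$ are parallel, on $M$ and on its finite coverings. By Cheeger and Gromoll \cite{ChG}, the universal covering of $(M,g)$ is the product of a flat $\bfC^l$ and compact irreducible K\"ahler manifolds, and $\pi_1(M)$ acts on $\bfC^l$ through a crystallographic group. The linear parts form a finite group $G$. Let $\hat M\to M$ be the corresponding Galois covering. The forms $dz^1,\dots,dz^l$ on $\bfC^l$ descend to $\hat M$.

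Let $\sigma\in H^0(M,S^2\Omega^1_J)$. On the universal covering, the parallel symmetric tensor $\mathrm{Re}\,\sigma$ is the sum of a constant tensor on $\bfC^l$ and of multiples of the metrics of the irreducible factors. These multiples vanish, because $\mathrm{Re}\,\sigma$ changes sign when $J$ is applied to both arguments. So $\sigma$ is a quadratic form in the $dz^j$ with constant coefficients. Hence the multiplication map
\begin{equation}\label{mult}
\big(S^2H^0(\hat M,\Omega^1_J)\big)^G\longrightarrow H^0(M,S^2\Omega^1_J)
\end{equation}
is surjective. It is also injective, since the holomorphic $1$-forms are parallel.

The spaces $H^0(\hat M,\Omega^1_{J_i})$ consist of the harmonic $(1,0)$-forms and have constant dimension $b_1(\hat M)/2$. So they converge to $H^0(\hat M,\Omega^1_J)$, compatibly with the action of $G$. For large $i$ the map \eqref{mult} for $J_i$ therefore has a source of the same dimension and is still injective. This proves the inequality.
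\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}(b)]
Suppose there is no such $\varepsilon$. Then there are $(M_i,J_i,g_i)$ satisfying the bounds on sectional curvature, diameter and volume, with $\Ric\ge-\varepsilon_ig_i$ and $\varepsilon_i\to0$, such that $\mu(\nabla)$ is constant and $\mathfrak g$ is not reductive. By Cheeger--Gromov theory \cite{Petersen}, the $g_i$ are uniformly bounded in $C^{1,\alpha}$ in harmonic coordinates on balls of a fixed radius.

We claim that they are bounded in every $C^{k,\alpha}$ on smaller balls. Integrating \eqref{mu} shows that the constants $\mu(\nabla)$ are bounded. So $\Delta S$ is bounded, and $S$ is bounded in $C^{1,\alpha}$. The Ricci form $\rho$ satisfies a first order elliptic system: $d\rho=0$, and $d^\ast\rho$ is a constant multiple of $JdS$. Hence $\rho$ is bounded in $C^{1,\alpha}$. Since $J_i$ is parallel, it has the same regularity as $g_i$. The equation for the Ricci tensor in harmonic coordinates now bounds $g_i$ in $C^{2,\alpha}$. If $g_i$ is bounded in $C^{k,\alpha}$ with $k\ge2$, then \eqref{mu} bounds $S$ in $C^{k,\alpha}$, and the same steps bound $\rho$ in $C^{k,\alpha}$ and $g_i$ in $C^{k+1,\alpha}$. This proves the claim.

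After applying diffeomorphisms, a subsequence thus converges smoothly to a K\"ahler structure $(J,g)$ with $\Ric\ge0$. By Lemma \ref{cont} we have $\varepsilon_i<\lambda(g_i)$ for large $i$. This contradicts (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}(c)]
We may assume $\mathfrak g\ne0$. Then $M$ is uniruled \cite{Fujiki}. By the classification of surfaces, $M$ is $\bfP^2$ or is $\bfP(E)$ for a rank two bundle $E$ over a curve $N$. By Corollary \ref{criterion}(b), $E$ is not a sum of two line bundles of different degrees. So if $M$ is rational, it is $\bfP^2$ or $\bfP^1\times\bfP^1$, and $\mathfrak g$ is semisimple.

Suppose $N$ has positive genus. A holomorphic vector field with a zero then projects to zero on $N$, so $\mathfrak g$ is the algebra of trace-free endomorphisms of $E$. If $E$ is a sum of two line bundles of the same degree, this algebra is $\bfC$ or $\mathfrak{sl}(2,\bfC)$. If $E$ is indecomposable, every element of $\mathfrak g$ is nilpotent, since its eigenvalues are constant and distinct eigenvalues would split $E$. A linear space of nilpotent $2\times2$ matrices has dimension at most one. So any two elements of $\mathfrak g$ commute at each point, and $\mathfrak g$ is abelian. In every case $\mathfrak g$ is a reductive Lie algebra.
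\end{proof}

In the last case $\mathfrak g$ is reductive as a Lie algebra, but we do not assert that it is the complexification of an algebra of Killing vector fields, as it is in (a) and (b).

\end{document}
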